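# Slim and fat trees: sharp conditions for convergence to the continuum random tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kargin proved that a Galton–Watson tree with exponential tails, conditioned on having $n$ vertices and $k=\alpha n+O(1)$ leaves with $0<\alpha<\alpha_c$, converges to the Brownian continuum random tree (CRT). We prove this for every offspring law and every $k\to\infty$ with $\limsup k/n<\alpha_c$. For heavy-tailed weights we then find exactly where convergence stops. For example, if $w_j\asymp j^{-1-\beta}$ with $0<\beta<1$, the CRT appears if and only if $n-k\gg n^\beta(\log\log n)^{2-2\beta}$. The main tool is a necessary and sufficient condition for the convergence of uniform trees with prescribed degrees.

## 1. Introduction

### 1.1. The model

Fix weights $w_0>0$ and $w_1,w_2,\ldots\ge0$, at least two of the latter positive. Assume that $\Phi(t)=\sum_{j\ge1}w_jt^j$ has radius of convergence $\rho>0$, as is automatic for an offspring distribution. The degree of a vertex is its number of children.

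Let $T_{n,k}$ be a random plane tree with $n$ vertices and $k$ leaves, chosen with probability proportional to $\prod_v w_{\deg v}$. Limits are taken along pairs $(n,k)$ for which this tree exists. **We always assume $k\to\infty$**, which is necessary for a CRT limit. Put
$$N=n-1,\qquad m=n-k .$$

The function $\psi(t)=t\Phi'(t)/\Phi(t)$ increases from $j_0=\min\{j\ge1:w_j>0\}$ to $\nu=\psi(\rho-)\le\infty$. Set $\alpha_c=1-1/\nu$, and define
$$\psi(t_n)=\min(N/m,\nu),\qquad s_n^2=N\,\frac{t_n\Phi''(t_n)}{\Phi'(t_n)},$$
taking limits if $t_n\in\{0,\rho\}$. If $k/n\to\alpha\in(0,\alpha_c)$, then $s_n\sim\sigma^*\sqrt n$, where $\sigma^*$ is Kargin's constant. If $k=o(n)$, expansion at $t=0$ gives
$$s_n^2\sim pk,\qquad p=\min\{j\ge2:w_j>0\}.$$

Let $\mathcal C_n$ and $\mathcal H_n$ be the contour and height processes, with time rescaled to $[0,1]$. We write $\mathrm{CRT}(s_n)$ for the statement
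$$\frac{s_n}{n}(\mathcal C_n,\mathcal H_n)\Rightarrow(2\mathbf e,2\mathbf e)\quad\text{in }C[0,1]^2,$$
where $\mathbf e$ is the standard Brownian excursion. It implies that $(s_n/n)T_{n,k}$ converges to the CRT in the rooted Gromov–Hausdorff (GH) topology.

Write $\operatorname{ht}$ for height. Call random trees $T_n$ *degenerate* if $\mathbb P(T_n/\operatorname{ht}T_n\in\mathcal K)\to0$ for every GH-compact set $\mathcal K$. By Prokhorov's theorem, no rescaling of a degenerate sequence has a subsequential GH limit in law other than a single point.

### 1.2. Previous results

* Kargin [15] proved convergence of the contour process for critical laws with an exponential moment, when $k=\alpha n+O(1)$ and $0<\alpha<\alpha_c$. He asked about heavier tails, $k/n\to0$, and $k/n\to\alpha_c$.
* Labarbe and Marckert [17] treated uniform plane trees for all $k,m\to\infty$.
* Kortchemski and Marzouk [16] found limits of the Łukasiewicz path in the bulk, for $k=o(n)$ when $w_1w_2>0$, for $m=o(n)$ under a $\Delta$-analyticity hypothesis, and in stable regimes. They left open the convergence of the trees themselves, and also stable indices in $(0,1]$.
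* Dan treated fixed $k$ or $m$ [9], and the degree counts when $k=o(n)$ [10].
* For uniform trees with prescribed degrees, see [7, 19, 4, 6]. The most general GH result I know is Blanc-Renaudie's sufficient integral condition [6].

### 1.3. New results

**Theorem 1.**

(a) For arbitrary weights, $\mathrm{CRT}(s_n)$ holds if $\limsup k/n<\alpha_c$.

(b) If $w$ has finite support, $\mathrm{CRT}(s_n)$ always holds. If $\rho<\infty$ and $\Phi''(\rho)<\infty$, it holds whenever $k\le\alpha_cn+O(\sqrt n)$.

(c) If $(w_j)_{j\ge1}$ is log-concave with no internal zeros and $m\to\infty$, then $\mathrm{CRT}(\bar s_n)$ holds, where $\bar s_n^2=\mathbb E\sum_v\deg v\,(\deg v-1)$.

Part (a) contains Kargin's main theorem. Part (c) covers uniform plane trees and Cayley trees over the whole range.

Multiplying $w_j$ by $c\,t^j$ for $j\ge1$ does not change the model, so in the next two theorems we normalise $\rho=1$. Write $\log^*$ for the iterated logarithm.

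**Theorem 2 (infinite mean).** Suppose $w_j\asymp j^{-1-\beta}$ for large $j$, where $\beta<1$. Put
$$\kappa_n=\begin{cases}1,&\beta<0,\\ \log n\,(\log^*n)^2,&\beta=0,\\ n^\beta(\log\log n)^{2-2\beta},&0<\beta<1.\end{cases}$$
If $m/\kappa_n\to\infty$, then $\mathrm{CRT}(s_n)$ holds. If $m=O(\kappa_n)$, then $T_{n,k}$ is degenerate.

For $0<\beta<1$ and $n^\beta\ll m=O(\kappa_n)$, the proof shows that subtrees spanned by finitely many random leaves still converge to those of the CRT, although the tree does not.

Recall the inhomogeneous CRT, or ICRT [2, 8]. Let $\theta_1\ge\theta_2\ge\dots\ge0$ satisfy $\theta_0^2:=1-\sum_{i\ge1}\theta_i^2\ge0$. Take independent *families* of points of $(0,\infty)$:

* for each $i\ge1$, a Poisson process of rate $\theta_i$;
* two-point families $x<x'$, forming a Poisson process of intensity $\theta_0^2\,dx\,dx'$.

Cut the half-line at every point that is not first in its family. Glue the segment starting there to the first point of that family. Order the branches at each branch point uniformly at random. Let $\mathcal R_r$ be the plane tree formed by the first $r$ segments. The ICRT is the completion of $\bigcup_r\mathcal R_r$. Its contour function $\mathbf h_\theta$ is constructed in Theorem 4.

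**Theorem 3 (finite mean, infinite variance).** Suppose $\sum_{j\ge1}w_j=1$ and that $W(x)=\sum_{j\le x}j^2w_j$ is unbounded and regularly varying of index $2-\beta$, where $1<\beta\le2$. Let $a_m^2\sim mW(a_m)$ and $\lambda_n=(N-\nu m)/a_m$.

(a) If $\lambda_n\to-\infty$, then $\mathrm{CRT}(s_n)$ holds.

(b) Let $\lambda_n\to\lambda\in\mathbb R$. If $\beta=2$, then $\mathrm{CRT}(a_m)$ holds. If $\beta<2$, then
$$\frac{a_m}{n}(\mathcal C_n,\mathcal H_n)\Rightarrow\Sigma^{-1}(\mathbf h_{\xi/\Sigma},\mathbf h_{\xi/\Sigma}),\qquad \Sigma^2=\sum_i\xi_i^2 .$$
Here $(\xi_i)$ are the ranked jumps of the bridge from $0$ to $\lambda$, in unit time, of the centred stable process with Lévy measure $(2-\beta)x^{-1-\beta}dx$ on $(0,\infty)$.

(c) If $\beta<2$, $(w_j)$ is regularly varying and $\lambda_n\to+\infty$, then $T_{n,k}$ is degenerate.

Now fix integers $d_1\ge\dots\ge d_n\ge0$ with sum $N$, depending on $n$. Let $T$ be a uniform plane tree with these degrees. Define
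$$\sigma^2=\sum_id_i(d_i-1),\qquad b=N/\sigma,\qquad F(z)=\sum_{i:d_i\ge1}\bigl(1-(1-z/N)^{d_i}\bigr)\quad(0\le z\le N),$$
and let $\tau(z)=\min\{h\ge0:F^{\circ h}(N)\le z\}$. Consider the condition
$$\lim_{y\to\infty}\limsup_{n\to\infty}\ \tau(yb)/b=0.\tag{G}$$
It is an analogue of the extinction condition for Galton–Watson forests in [12, Section 2.3].

**Theorem 4 (prescribed degrees).** Assume $\sigma\to\infty$.

(a) If (G) holds and $d_i/\sigma\to\theta_i$ for all $i\ge1$, then $b^{-1}(\mathcal C_n,\mathcal H_n)\Rightarrow(\mathbf h_\theta,\mathbf h_\theta)$. The limit is continuous, its law depends only on $\theta$, and it codes the ICRT. If $\theta_1=0$, it is $2\mathbf e$.

(b) If $\liminf\mathbb P(T/\operatorname{ht}T\in\mathcal K)>0$ for some GH-compact $\mathcal K$, then (G) holds.

(c) Some deterministic rescaling of $T$ converges to the CRT in the GH topology if and only if $d_1/\sigma\to0$ and (G) holds.

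Combined with our degree estimates, the criterion of [6] would give GH convergence in a number of the cases above. However, it forces $\log\sigma=o(b)$, so it is not necessary and does not reach the thresholds of Theorem 2.

We do not work out the index $\beta=1$, the range beyond the Gaussian windows of Theorems 1(b) and 3(b), or general irregular weights near $\alpha_c$.

**Conventions.** The letters $c,C$ denote positive constants independent of $n$, and "whp" means with probability tending to one. A quantity $\zeta_{n,y}$ is *negligible* if $\lim_y\limsup_n\mathbb P(|\zeta_{n,y}|>\varepsilon)=0$ for all $\varepsilon>0$. We pass to subsequences freely when proving convergence.

## 2. Proof of Theorem 4

We order the edges of $T$ in two ways. The first describes subtrees spanned by random leaves, and the second describes heights exactly. The key point is that their initial segments have the same law.

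### 2.1. Two orders of the edges

Label the vertices uniformly at random, subject to vertex $i$ having degree $d_i$. By the cycle lemma, the depth-first list of labels, rotated by an independent uniform amount, is a uniform permutation. In particular, there are $N!$ labelled trees.

Identify the $l$-th edge leaving $i$ with the *slot* $(i,l)$, whose *owner* is $i$. Let $\ell_1,\ell_2,\ldots$ be the leaves in label order.

*Line-breaking order* (Foata–Fuchs [13], as used in [6]). List the edges from the root to $\ell_1$, then the new edges on the path to $\ell_2$, and so on.

*Erasure order* (a queue version of the Prüfer code; see [11]). Start with the queue $\ell_1,\ell_2,\ldots$. Repeatedly delete the first vertex of the queue, together with the edge to its parent. If the parent has become a leaf, append it to the queue. List the edges in reverse order of deletion.

Let $T^{\rm br}[j]$ and $T^{\rm er}[j]$ be the subtrees formed by the first $j$ edges in these two orders.

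**Lemma 5.** Each order is a uniform permutation of the slots. For each $j$, the unlabelled plane trees $T^{\rm br}[j]$ and $T^{\rm er}[j]$ have the same law.

*Proof.* The line-breaking order determines the tree. Indeed, a slot leads to the owner of the next slot if that owner is new, and otherwise to the next unused leaf. The erasure order also determines the tree, because one can rerun the queue from it. Both maps are thus injections between sets of size $N!$, hence bijections.

Condition on the last $N-j$ slots. The first $j$ form a fixed set in uniform order, and this set determines a degree sequence with $j$ edges. In the first case they are the line-breaking order of $T^{\rm br}[j]$, with its leaves labelled by order of appearance. In the second they are the erasure order of $T^{\rm er}[j]$, with its leaves labelled by their positions in the queue. By the two bijections, each subtree is uniform given this degree sequence. The set of the first $j$ slots has the same law in both cases. ∎

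Let $V(j)$ be the number of distinct owners among the first $j$ slots in erasure order, and let $R(j)=j-V(j)$. Let $T^{(h)}$ consist of the vertices having a descendant at distance $h$, and let $J_h$ be its number of edges.

The queue deletes vertices in nondecreasing order of the heights of their subtrees, so $T^{(h)}=T^{\rm er}[J_h]$. The vertices of $T^{(h+1)}$ are the internal vertices of $T^{(h)}$. Hence
$$J_0=N,\qquad J_{h+1}=V(J_h)-1\quad(h<\operatorname{ht}T),\tag{1}$$
and $T^{(h)}$ has $R(J_h)+1$ leaves. Put $\hat\tau(z)=\min\{h:J_h\le z\}$.

### 2.2. Comparison with the deterministic recursion

Put $G(z)=z-F(z)=\sum_{d_i\ge1}\gamma(d_i,z/N)$, where
$$\gamma(d,s)=ds-1+(1-s)^d=s\sum_{l=1}^{d-1}\bigl(1-(1-s)^l\bigr).$$
Both $F$ and $\chi(z)=G(z)/z$ are increasing and concave, and vanish at $0$. Since $1-(1-s)^l$ lies between $\frac12\min(1,ls)$ and $\min(1,ls)$,
$$\tfrac14(d-1)s\min(1,ds)\le\gamma(d,s)\le(d-1)s\min(1,ds).\tag{2}$$
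As $d_1\le2\sigma$, this gives $1/8\le G(b)\le1$. Therefore
$$G(yb)\ge y/8,\qquad F(yb)\ge b-1\qquad(1\le y\le\sigma).\tag{3}$$

**Lemma 6.** Let $Y$ be a nondecreasing process on a compact interval, starting at $0$, with continuous mean $\mu$ and variance at most $8\mu$. With probability $1-O(1/L)$, we have $\mu/4\le Y\le4\mu$ wherever $\mu\ge L$.

*Proof.* Apply Chebyshev's inequality, with relative error $1/2$, at points where $\mu=2^{-i}\max\mu\ge L/2$. Sum the geometric series and interpolate by monotonicity. ∎

**Lemma 7.** There is an absolute constant $M$ such that, for $0<z\le N$:

(i) with probability at least $1-M/G(z)$, we have $R(j)\ge G(z)/64$ for all $j\ge z$;

(ii) with probability at least $1-M/\min(F(z),G(z))$, we have $\hat\tau(z)\le M\tau(z)$ and $\tau(z)\le M\hat\tau(z)$.

*Proof.* Generate the order by independent uniform marks in $[0,N]$, and let $I(x)$ count the marks in $[0,x]$. The nondecreasing processes $I$, $V\circ I$ and $R\circ I$ have means $x$, $F(x)$ and $G(x)$.

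All three satisfy the hypothesis of Lemma 6. The first two are sums of independent indicators. For the third, if $Y\sim\mathrm{Bin}(d,s)$, then by (2)
$$\operatorname{Var}(Y-1)^+\le\min\bigl(ds,\,d(d-1)s^2\bigr)\le8\gamma(d,s).$$

On the event supplied by Lemma 6 for $I$, with $L=z/5$, the $j$-th smallest mark lies in $[j/4,4j]$ for all $j\ge z$. Changing the argument by a factor of at most $4$ changes $F$ by a factor of at most $4$, and $G$ by a factor of at most $16$. So, for all $j\ge z$,
$$R(j)/G(j)\in[1/64,64],\qquad V(j)/F(j)\in[1/16,16],$$
outside events of probability $O(1/G(z))$ and $O(1/F(z))$ respectively. This proves (i).

For (ii) we may assume $F(z),G(z)\ge32$. Put $\hat F(j)=V(j)-1$ and $A=65$. On the events above,
$$\frac{\hat F(j)}{F(j)},\quad\frac{j-\hat F(j)}{G(j)}\ \in[1/A,A]\qquad(j\ge z).\tag{4}$$

We first note that $\chi(F(x))\ge\chi(x)/4$. If $F(x)\ge x/2$, this follows from concavity. Otherwise $F(2F(x))\le F(x)$, so $\chi(2F(x))\ge1/2$ and $\chi(F(x))\ge1/4$. Consequently
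$$\chi(x')\ge\chi(x)/(4A)\quad\text{whenever }x'\ge F(x)/A.\tag{5}$$

Let $(P,P')$ be either $(F,\hat F)$ or $(\hat F,F)$, and let $x>z$ lie on the $P$-orbit of $N$. We claim that a $P'$-orbit started at $x_0\le x$ falls to $\max(P(x),z)$ or below within $M$ steps.

Suppose instead that $x_0,\dots,x_M$ all exceed this value. Since $P(x)\ge F(x)/A$, (4) and (5) give
$$x_1\le AF(x),\qquad x_{i+1}\le x_i\,e^{-\chi(x)/(4A^2)} .$$
If $\chi(x)\le1/(2A)$, then $P(x)\ge x(1-A\chi(x))\ge xe^{-2A\chi(x)}\ge x_M$ once $M\ge8A^3$. Otherwise $x_M\le AF(x)e^{-(M-1)/(8A^3)}\le F(x)/A\le P(x)$ for a large absolute $M$. Both cases are contradictions.

Induction along the $P$-orbit, together with (1), proves (ii). ∎

### 2.3. Proof of part (a)

For fixed $y$ we eventually have $\tau(yb)\ge1$, so (G) implies $b\to\infty$. By (3) and Lemma 7, $\hat\tau(yb)/b$ is negligible.

For a subtree $S$ containing the root, let $\Delta(S)=\max_{v\in T}\operatorname{dist}(v,S)$. Put $j=\lfloor yb\rfloor$. Since $T^{\rm er}[j]$ contains $T^{(\hat\tau(yb))}$, we have $\Delta(T^{\rm er}[j])\le\hat\tau(yb)$.

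**Step 1: $\Delta(T^{\rm br}[j])/b$ is negligible.** Let $L_h(S)$ count the vertices of $S$ that have a descendant in $S$ at distance $h$. Then
$$L_{h+\Delta(S)}(T)\le L_h(S)\le L_h(T)-(\Delta(S)-h)^+.\tag{6}$$
The first inequality holds because going back $\Delta(S)$ generations from any vertex leads into $S$. For the second, count the ancestors outside $S$ of a vertex farthest from $S$.

Fix $\varepsilon,\eta>0$ and put $h_0=\lceil\varepsilon b\rceil$. Since $\hat\tau(yb)/b$ is negligible, there is $K$ with $\mathbb P(L_{h_0}(T)>Kb)\le\eta$ for large $n$. Define
$$\Gamma(S)=\sum_{h=h_0}^{2h_0}\min(L_h(S),Kb).$$
The first inequality in (6) and telescoping give
$$0\le\Gamma(T)-\Gamma(S)\le Kb\min(\Delta(S),h_0+1).$$
By the second, $\Gamma(T)-\Gamma(S)\ge h_0^2$ if $L_{h_0}(T)\le Kb$ and $\Delta(S)\ge3h_0$.

By Lemma 5, $\mathbb E\Gamma(T^{\rm br}[j])=\mathbb E\Gamma(T^{\rm er}[j])$. Markov's inequality therefore yields
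$$\mathbb P\bigl(\Delta(T^{\rm br}[j])\ge3h_0\bigr)\le\eta+\frac{Kb}{h_0^2}\,\mathbb E\min(\hat\tau(yb),h_0+1).$$
The last term vanishes as $n\to\infty$ and then $y\to\infty$.

**Step 2: spanned subtrees converge.** Let $T_r$ be spanned by the root and $\ell_1,\dots,\ell_r$. It is defined for large $n$, since $T$ has at least $\sigma$ leaves. We show that $T_r/b\Rightarrow\mathcal R_r$, in the sense of leaf-labelled plane shape and edge lengths. This is the Poisson approximation of [8, 6]. It uses only $\sigma,b\to\infty$ and $d_i/\sigma\to\theta_i$.

Generate the line-breaking order by uniform marks in $[0,\sigma]$. The number of marks below $x$, divided by $b$, tends to $x$ locally uniformly in probability. The marks of vertex $i$ converge to a Poisson process of rate $\theta_i$.

Choose $i_n\to\infty$ so slowly that this approximation holds jointly in total variation for $i\le i_n$ on bounded intervals, and that
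$$\sum_{i>i_n}d_i(d_i-1)/\sigma^2\to\theta_0^2 .$$
Note that $d_{i_n}/\sigma\to0$. The probability that some $i>i_n$ has three marks in $[0,y]$ is at most $y^3d_{i_n}/\sigma\to0$. The density for such an $i$ to have exactly two marks there, at $x<x'$, is
$$d_i(d_i-1)\sigma^{-2}(1-y/\sigma)^{d_i-2}.$$
By independence, these pairs converge to a Poisson process of intensity $\theta_0^2\,dx\,dx'$.

The decoding in Lemma 5 is exactly the cutting and gluing rule of the ICRT. The slots of each owner appear in independent uniform orders, which gives the uniform plane ordering. This proves the claim.

For fixed $y$, the tree $T_r$ contains $T^{\rm br}[j]$ with probability close to one when $r$ is large. So, by Step 1, $\Delta(T_r)/b$ is negligible as $r\to\infty$.

**Step 3: consecutive sampled leaves are close.** We first show that $\theta_0>0$ or $\sum_i\theta_i=\infty$. Suppose that $\theta_0=0$ and $\Theta=\sum_i\theta_i<\infty$. By (2), for every $l$,
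$$G(yb)\le y\sum_{i\le l}\frac{d_i}{\sigma}+y^2\sum_{i>l}\frac{d_i(d_i-1)}{\sigma^2}.\tag{7}$$
Thus $\limsup G(yb)\le\Theta y$. Monotonicity gives $F^{\circ h}(N)\ge2yb-hG(2yb)$, so
$$\tau(yb)\ge yb/G(2yb).\tag{8}$$
Hence $\liminf\tau(yb)/b\ge1/(2\Theta)$ for every $y$, contradicting (G).

It follows that every interval almost surely contains infinitely many first points of families. Each of them receives a branch, on the left or the right according to independent fair coins. Hence, for fixed $r_0$, the longest piece of the contour of $\mathcal R_{r_0}$ carrying no branch of $\mathcal R_r$ has length tending to $0$ as $r\to\infty$.

List the leaves of $T_r$ from left to right as $u_1,\dots,u_r$, and let $u_0=u_{r+1}$ be the root. The path from $u_i$ to $u_{i+1}$ meets $T_{r_0}$, if at all, in a piece of contour carrying no branch of $T_r$. The rest of the path has length at most $2\Delta(T_{r_0})$. By Step 2, the quantity
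$$\delta_r=\Bigl(\Delta(T_r)+\max_i\operatorname{dist}(u_i,u_{i+1})\Bigr)\Big/b$$
is negligible.

**Step 4: the coding functions.** We follow the approach of Aldous [1]. Let $p_i$ be the depth-first rank of $u_i$, for $1\le i\le r$. The set $\{p_i\}$ is a rotation of a uniform $r$-subset of $\mathbb Z/n\mathbb Z$.

The Glivenko–Cantelli theorem for cyclic intervals shows that $\max_i|p_i/n-i/(r+1)|$ is negligible. For fixed $r$, the smallest cyclic gap divided by $n$ converges in law to a positive variable. The contour visits $u_i$ at time $2p_i-|u_i|$, where the depth $|u_i|$ is $O_{\mathbb P}(b)=o_{\mathbb P}(n)$. So the same facts hold for the rescaled contour times.

Between the visits to $u_i$ and $u_{i+1}$, both $\mathcal C_n/b$ and $\mathcal H_n/b$ stay within $\delta_r$ of $|u_i|/b$. With the gap bound, this proves tightness in $C[0,1]$.

Let $f_{n,r}$ interpolate linearly between the points $(i/(r+1),|u_i|/b)$. By tightness and the estimate on the $p_i$, the uniform distances from $f_{n,r}$ to $\mathcal C_n/b$ and to $\mathcal H_n/b$ are negligible. By Step 2, $f_{n,r}$ converges in law to a function of $\mathcal R_r$.

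Hence all subsequential limits have the same law $(\mathbf h_\theta,\mathbf h_\theta)$, which depends only on $\theta$. The coded tree is the GH limit of $\mathcal R_r$, namely the ICRT.

Finally, uniform full binary trees have $b=\sqrt N$ and $G(z)=z^2/(2N)$. They satisfy (G), since $1/F(z)\ge1/z+1/(2N)$, and they have $\theta_1=0$. Their rescaled contour converges to $2\mathbf e$ by Aldous's theorem [1]. This identifies the limit when $\theta_1=0$. ∎

### 2.4. Proof of parts (b) and (c)

Suppose the event $E=\{T/\operatorname{ht}T\in\mathcal K\}$ has probability at least $4\eta>0$. For $\delta\in(0,1)$ put $h=\lfloor\delta\operatorname{ht}T\rfloor$.

The $R(J_h)+1$ leaves of $T^{(h)}$ have descendants at mutual distances at least $2h+2>\delta\operatorname{ht}T$. By compactness, $R(J_h)$ is bounded on $E$ by a constant depending only on $\delta$ and $\mathcal K$. By (3) and Lemma 7(i), there is $y_\delta$ such that, on $E$ and outside an event of probability $\eta$,
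$$J_h<y_\delta b.\tag{9}$$

Take $\delta=1/2$. Since $\operatorname{ht}T-h\le J_h$, we get $\operatorname{ht}T\le2y_{1/2}b$. A member of $\mathcal K$ thus contains $n$ points at mutual distances at least $1/(2y_{1/2}b)$. This forces $b\to\infty$.

Now fix any $\delta$. After enlarging $y_\delta$, the conclusion of Lemma 7(ii) holds at $z=y_\delta b$ with probability at least $1-\eta$ for large $n$. So, with positive probability,
$$\tau(y_\delta b)\le M\hat\tau(y_\delta b)\le M\delta\operatorname{ht}T\le2M\delta y_{1/2}b .$$
The two ends are deterministic and $\delta$ is arbitrary. This proves (b).

In (c), sufficiency is part (a). Conversely, suppose $T/c_n$ converges to the CRT. Then (G) holds by (b). Along a subsequence, $d_i/\sigma\to\theta_i$ for all $i$, and $T/b$ converges to the ICRT. Comparing heights shows $b\asymp c_n$, so this ICRT has the law of a multiple of the CRT. If $\theta_1>0$ it has a point of infinite degree, whereas the CRT is binary. Hence $\theta_1=0$. ∎

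## 3. Tools for the conditioned trees

Given its degrees, $T_{n,k}$ is uniform. By the cycle lemma, its nonzero degrees $D_1,\dots,D_m$, listed in random order, have law proportional to $\prod_iw_{D_i}$ on $\{\sum_iD_i=N\}$.

The quantities $d_i,\sigma,b,\tau$ are now random, and $\sigma^2\ge2(k-1)\to\infty$. We say that (G) holds *in probability* if $\tau(yb)/b$ is negligible.

**Lemma 8.** (i) Suppose (G) holds in probability and $(\sigma/v_n,(d_i/\sigma)_i)\Rightarrow(\Sigma,\theta)$, with $0<\Sigma<\infty$. Then
$$(v_n/n)(\mathcal C_n,\mathcal H_n)\Rightarrow\Sigma^{-1}(\mathbf h_\theta,\mathbf h_\theta).$$

(ii) If $\lim_{c\downarrow0}\sup_y\limsup_n\mathbb P(\tau(yb)<cb)=0$, then $T_{n,k}$ is degenerate. In particular, this holds if $b=O_{\mathbb P}(1)$.

*Proof.* Along a subsequence, the variables $\min(1,\tau(yb)/b)$, $y\in\mathbb N$, converge jointly in law to some $(\zeta_y)$, and in (i) jointly with the other data. By Skorokhod's theorem we may assume almost sure convergence.

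In (i), $\zeta_y\downarrow0$ almost surely, so Theorem 4(a) applies conditionally on the degrees. In (ii), $\inf_y\zeta_y>0$ almost surely, so (G) fails along every further subsequence and Theorem 4(b) applies. Conclude by dominated convergence. The last assertion follows from $\tau(yb)\ge1$. ∎

Let $Q(x)=\sum_{d_i\le x}d_i(d_i-1)$. By (2),
$$\frac1{F(z)}-\frac1z\ge\frac{G(z)}{z^2}\ge\frac{Q(x)}{4N^2}\min\Bigl(1,\frac N{xz}\Bigr).\tag{10}$$
Iterating, if $Q(x)\ge c\sigma^2$ and $A\ge1$, then
$$\tau(yb)\le\tau(AN/x)+1+\frac{4Ab}{cy}.\tag{11}$$

**Lemma 9.** Suppose $m\to\infty$, $\sigma/v_n\to1$ in probability, and $1-Q(AN/m)/\sigma^2$ is negligible as $A\to\infty$. Then $\mathrm{CRT}(v_n)$ holds.

*Proof.* Cauchy–Schwarz gives $\sigma^2\ge N(k-1)/m$, so $N/m=o(\sigma)$. The hypothesis on $Q$ then gives $d_1/\sigma\to0$, and so $b\ge\sigma/d_1\to\infty$, in probability.

Since $F(N)=m$, we have $\tau(m)\le1$. Now (11), with $x=AN/m$ and $c=1/2$, gives (G) in probability. Apply Lemma 8(i). ∎

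Let $X,X_1,X_2,\ldots$ be i.i.d. with $\mathbb P(X=j)=w_jt^j/\Phi(t)$ for $j\ge1$, where $t$ may depend on $n$. Write $\varphi$ for the characteristic function, $g$ for the span of the support, and $S_m=X_1+\dots+X_m$. Then $(D_i)$ has the law of $(X_i)_{i\le m}$ given $S_m=N$. The following half-sample device is also used in [7, 15].

**Lemma 10.** Let $m,v\to\infty$. Suppose $(S_m-N)/v$ converges in law to a variable with a continuous density that is positive at $0$, and that
$$\lim_{A\to\infty}\limsup_n\int_{A\le|u|\le\pi v/g}|\varphi(u/v)|^{m/3}\,du=0.\tag{12}$$
Then the law of either half of $(D_i)$ is at most $C$ times the corresponding i.i.d. law. We call this property *domination*.

*Proof.* Since $N\in mj_0+g\mathbb Z$, Fourier inversion and (12) show that $v\,\mathbb P(S_m=N)$ has a positive limit. They also give $\sup_x\mathbb P(S_l=x)=O(1/v)$ for $l\ge m/3$. The density of a half-sample with respect to the i.i.d. law is a ratio $\mathbb P(S_l=x)/\mathbb P(S_m=N)$ of this kind. ∎

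Suppose $t\to t_*>0$ and $\Phi(t)$ stays bounded. Symmetrisation gives
$$1-|\varphi(u)|^2\ge c\,\mathbb E[1-\cos u(X-j_0)]\ge c'u^2\qquad(|u|\le\pi/g).\tag{13}$$
For the last inequality, keep finitely many atoms $j$ for which the numbers $j-j_0$ have greatest common divisor $g$.

## 4. Proof of Theorem 1

We verify the hypotheses of Lemma 9. For parts (a) and (b), we may assume that $N/m$ converges. There are three cases.

**Case 1: $N/m\to j_0$.** Put $r=N-j_0m=o(m)$, $\varepsilon=r/(m-2r)$ and $u_j=w_{j_0+j}/w_{j_0}$. Since $\rho>0$, we have $u_j\le C^j$.

Let $n_j$ count the vertices of degree $j_0+j$. The law of $(n_j)$ is proportional to $\prod_ju_j^{n_j}/n_j!$, subject to $\sum n_j=m$ and $\sum jn_j=r$. Write $(x)_l$ for the falling factorial. Shifting indices shows that, for integers $c_j\ge0$ carried by the support of $u$,
$$\mathbb E\prod_j(n_j)_{c_j}u_j^{-c_j}\quad\text{depends only on }\sum_j c_j\text{ and }\sum_j jc_j.\tag{14}$$
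Also $n_j\le r$ for $j\ge1$, and $(n_0)_l\ge(m-2r)^l$ for $l\le r$.

Let $\mathcal S=\{j\ge1:u_j>0\}$ and $q=\min\mathcal S$. Let $\mathcal B$ consist of the least element of $\mathcal S$ in each residue class modulo $q$ that meets $\mathcal S$. Only indices $j\le r$ can occur in the tree.

For $j\in\mathcal S\setminus\mathcal B$, write $j=i+lq$ with $i\in\mathcal B$ and $l\ge1$. Use (14) to compare one $j$ and $l$ zeros with one $i$ and $l$ copies of $q$. Since $j\le Cl$, this gives $\mathbb En_j\le r(C\varepsilon)^l$. Hence
$$\mathbb E\sum_{j\in\mathcal S\setminus\mathcal B}j^2n_j=O(\varepsilon r).$$

For $j\in\mathcal B\setminus\{q\}$, compare $q$ copies of $j$ and $j-q$ zeros with $j$ copies of $q$. This gives $\mathbb E(n_j)_q\le Cr^q\varepsilon^{j-q}$. Altogether,
$$\sum_{j>q}j^2n_j\le O(1)+o_{\mathbb P}(r).$$

If $j_0=1$, then $r=k-1\to\infty$ and $qn_q\sim k$. So $\sigma^2\sim Q(q+1)\sim(q+1)k\sim s_n^2$ in probability. If $j_0\ge2$, then $\sigma^2\sim Q(j_0)\sim j_0(j_0-1)m\sim s_n^2$ in probability.

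**Case 2: $t_n\to t_*\in(0,\infty)$.** Take $t=t_n$. Either $t_*<\rho$, or $t_*=\rho$ and $\Phi''(\rho)<\infty$. In both situations $X$ converges in law to a nonconstant $X_*$, and the variables $X^2$ are uniformly integrable. Moreover $N-m\mathbb EX=O(\sqrt m)$, because $N-\nu m=\nu(k-\alpha_cn)-1$ when $\nu<\infty$.

Lindeberg's theorem, along a subsequence, and (13) verify Lemma 10 with $v=\sqrt m$. The weak law of large numbers for each half gives, in probability,
$$\sigma^2/m\to\mathbb EX_*(X_*-1)=\lim s_n^2/m,\qquad Q(A)/m\to\mathbb E[X_*(X_*-1);X_*\le A].$$
So Lemma 9 applies.

**Case 3: finite support and $N/m\to\nu$.** Here $\nu$ is the largest allowed degree, and all but $o(m)$ of the $D_i$ equal $\nu$. Thus $Q(\nu)=\sigma^2\sim(\nu-1)n\sim s_n^2$.

**Part (c).** Put $Y=D_1-1$, whose mean is $\mu=(k-1)/m$. Its mass function is log-concave, because log-concavity is preserved by products and convolutions. Its difference from the geometric mass function of mean $\mu$ therefore has sign pattern $-,+,-$. So $Y$ is smaller than that geometric variable in convex order, and
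$$\mathbb EY^l\le C_l\,\mu(1+\mu)^{l-1}\qquad(l\ge1).$$
We have $N/m=1+\mu$ and $\sigma^2\ge m\mu(1+\mu)$, while
$$\mathbb E[\sigma^2-Q(AN/m)]\le\frac{m\,\mathbb EY(Y+1)^2}{A(1+\mu)}\le\frac CA\,m\mu(1+\mu).$$
This verifies the hypothesis on $Q$.

Independent log-concave variables conditioned on their sum are negatively associated [14]. Hence
$$\frac{\operatorname{Var}\sigma^2}{(\mathbb E\sigma^2)^2}\le\frac{m\,\mathbb EY^2(Y+1)^2}{m^2\mu^2(1+\mu)^2}\le\frac{C(1+\mu)}{m\mu}=C\Bigl(\frac1{k-1}+\frac1m\Bigr)\to0 .$$
Lemma 9 applies with $v_n=\bar s_n$. ∎

## 5. Tilting near the radius of convergence

Take weights as in Theorem 2 or 3, and suppose $N/m\to\nu$ with $N/m<\nu$. Write $t=t_n=e^{-1/B}$, so that $B\to\infty$. Put $Z=\Phi(t)$ and $\Lambda=s_n^2/B^2$. Note that $m\mathbb EX=N$ and $m\mathbb EX(X-1)=s_n^2$.

In both settings $W(x)=\sum_{j\le x}j^2w_j$ is unbounded and $W(2x)=O(W(x))$. Summing over dyadic blocks gives
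$$s_n^2\asymp m\mathbb EX^2\asymp mW(B)/Z,\qquad m\mathbb EX^4=O(B^2s_n^2)=O(s_n^4/\Lambda).\tag{15}$$
In the setting of Theorem 3, Potter's bounds [5] provide $\eta>0$ and $x_0$ such that
$$W(x)/W(x')\ge c\,(x/x')^{1-\eta}\qquad(x_0\le x\le x').\tag{16}$$

**Lemma 11.** If $\Lambda\to\infty$, then domination holds. Moreover $\sigma/s_n\to1$ and $d_1/\sigma\to0$ in probability, and $Q(B)\ge c\sigma^2$ whp.

*Proof.* By (15), $\Lambda=O(m)$, so $m\to\infty$. We check (12) with $v=s_n$.

*Weights of Theorem 3.* By (13),
$$1-|\varphi(u)|^2\ge cu^2\,W\bigl(\max(x_0,\min(B,1/|u|))\bigr)\qquad(|u|\le\pi/g).$$
Since $v^2\asymp mW(B)$ and $v\ge B$, (16) gives
$$m\bigl(1-|\varphi(u/v)|^2\bigr)\ge c\min(u^2,|u|)\qquad(|u|\le\pi v/g).\tag{17}$$
This implies (12).

*Weights of Theorem 2.* Here $g=1$ and $\Lambda\asymp mB^{-\beta}/Z$. Write $1-|\varphi(u)|=\mathbb E[1-\cos(uX-\vartheta)]$ with $\vartheta=\arg\varphi(u)$. For integers $x\ge2$ and $|u|\le\pi$,
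$$\sum_{x\le j<2x}(1-\cos(uj-\vartheta))\ge x-\Bigl|\frac{\sin(xu/2)}{\sin(u/2)}\Bigr|\ge cx\min(1,x^2u^2).$$
Summing over powers of two $x$ between a large constant and $B$, we get
$$1-|\varphi(u)|\ge\frac cZ\sum_xx^{-\beta}\min(1,x^2u^2).$$

If $\beta\ge0$, this gives $m(1-|\varphi(u)|)\ge c\Lambda\log(1+B^2u^2)$. Hence, for large $n$,
$$|\varphi(u/v)|^{m/3}\le(1+u^2/\Lambda)^{-c\Lambda}\le(1+cu^2)^{-1},$$
and (12) follows.

If $\beta<0$, then $Z\asymp B^{-\beta}$ and $\Lambda\asymp m$. The top block gives $1-|\varphi(u)|\ge c\min(1,B^2u^2)$, which handles $|u|\le1/B$.

For the remaining $u$, choose conjugate exponents $r'\in(1,2]$ and $r$ with $(1+\beta)r'<1$. Then $\sum_j\mathbb P(X=j)^{r'}=O(B^{1-r'})$. The Hausdorff–Young inequality gives $\int_{-\pi}^\pi|\varphi|^r=O(1/B)$. Therefore
$$v\int_{1/B\le|u|\le\pi}|\varphi(u)|^{m/3}du=O(\sqrt m\,e^{-cm}),$$
and (12) follows again.

In all cases, letting $u\to0$ in these bounds shows $m\operatorname{Var}X\asymp s_n^2$. By (15) and Lyapunov's theorem, $(S_m-N)/s_n$ has nondegenerate normal subsequential limits. Lemma 10 gives domination.

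For each half-sample, apply Chebyshev's inequality to $\sum X_i(X_i-1)$ and to its truncation at $B$. Apply Markov's inequality to $\sum X_i^4$. By (15), the remaining assertions follow. ∎

## 6. Proof of Theorem 2

Here $\alpha_c=1$, so by Theorem 1(a) we may assume $N/m\to\infty$. We may also assume that $\Lambda$ either tends to infinity or stays bounded.

The order of $Z$ is $B^{-\beta}$, $\log B$ or $1$, according as $\beta<0$, $\beta=0$ or $\beta>0$. Also $N=m\mathbb EX\asymp mB^{1-\beta}/Z\asymp\Lambda B$. In these three cases, respectively,
$$m\asymp\Lambda,\qquad m\asymp\Lambda\log(n/m),\qquad m\asymp\Lambda^{1-\beta}n^\beta.\tag{18}$$
Define $\mathcal L(x)$ to be $1$, $\log^*x$ or $\log\log x$ in the same three cases. By (18),
$$m/\kappa_n\to\infty\ \Longrightarrow\ \Lambda/\mathcal L(n)^2\to\infty,\qquad m=O(\kappa_n)\ \Longrightarrow\ \Lambda=O(\mathcal L(n)^2).\tag{19}$$

### The case $\Lambda\to\infty$

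By Lemma 11, $b\asymp\sqrt\Lambda$ whp. We claim that, for a large constant $A$,
$$\tau(AN/B)\asymp\mathcal L(B)\quad\text{whp}.\tag{20}$$
For $\beta<0$ this is immediate, since $F(N)=m\asymp N/B$.

For $0\le\beta<1$ and $1\le x\le B$,
$$m\,\mathbb E\bigl[1-(1-x/B)^X\bigr]\asymp\frac mZ\sum_j\min(1,jx/B)\,j^{-1-\beta}e^{-j/B}\asymp\begin{cases}\Lambda x^\beta,&\beta>0,\\ \Lambda(1+\log x),&\beta=0.\end{cases}$$
Apply Lemma 6 to $\sum_i(1-(1-x/B)^{X_i})$ over each half-sample. Its variance is at most its mean. By domination, the map $f(x)=(B/N)F(xN/B)$ whp satisfies, uniformly on $[1,B]$,
$$f(x)\asymp x^\beta\quad(\beta>0),\qquad f(x)\asymp1+\log x\quad(\beta=0).$$

Now $\tau(AN/B)$ is the number of iterations of $f$ needed to go from $B$ to $A$ or below. Take $A$ large and $x\ge A$.

* If $\beta>0$, then $x^{\beta/2}\le f(x)\le x^{(1+\beta)/2}$. So the number of iterations has order $\log\log B$.
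* If $\beta=0$, then $\log\log x\le f(x)\le C\log x$ and $C\log(C\log x)\le\log x$. So it has order $\log^*B$.

This proves (20).

For fixed $y$ we have $yb\le AN/B$ whp. So (11) with $x=B$, together with (20), gives
$$c\,\mathcal L(B)\le\tau(yb)\le C\mathcal L(B)+Cb/y\quad\text{whp},$$
with constants independent of $y$.

If $m/\kappa_n\to\infty$, then (19) and $B\le n$ give $\mathcal L(B)=o(\sqrt\Lambda)$. So (G) holds in probability, and Lemmas 11 and 8(i) give $\mathrm{CRT}(s_n)$.

If $m=O(\kappa_n)$, then $B\ge\sqrt n$ eventually, since $B\asymp n/\Lambda$. So $\mathcal L(B)\asymp\mathcal L(n)\ge c\sqrt\Lambda$, and Lemma 8(ii) gives degeneracy.

### The case $\Lambda=O(1)$

By (19), this arises only in the second assertion of the theorem. By Lemma 8(ii), it suffices to show $N/d_1=O_{\mathbb P}(1)$. This is clear if $m$ is bounded, which covers $\beta<0$.

Otherwise put $\zeta(x)=\log x$ if $\beta=0$, and $\zeta(x)=1$ if $\beta>0$. By (18), $m=O(N^\beta\zeta(N))$. For all attainable $r$,
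$$\mathbb E[D_1D_2\mid D_1+D_2=r]=\frac{\sum_{0<i<r}i(r-i)w_iw_{r-i}}{\sum_{0<i<r}w_iw_{r-i}}\le\frac{Cr^{1-2\beta}}{r^{-1-\beta}\zeta(r)}=Cr\,\frac{r^{1-\beta}}{\zeta(r)}.$$
Since $\mathbb E(D_1+D_2)=2N/m$, it follows that
$$\mathbb E\sum_{i\ne j}D_iD_j\mathbf 1\{D_i+D_j\le x\}\le CmN\,x^{1-\beta}/\zeta(x).$$

Take $x=2\varepsilon N$ with $\varepsilon\le1/2$. On the event $\{d_1\le\varepsilon N\}$, the sum equals $N^2-\sum_iD_i^2\ge N^2/2$. Markov's inequality gives
$$\limsup_n\mathbb P(d_1\le\varepsilon N)\le C\varepsilon^{1-\beta},$$
as required. ∎

## 7. Proof of Theorem 3

**A bound on $\tau$.** Suppose $N\asymp m$ and that domination holds for a tilt $t\in[e^{-1/x_1},1]$, where $x_1\to\infty$. We claim that
$$\tau(N/x_1)\le\frac{Cx_1}{W(x_1)}\quad\text{with probability at least }1-\frac{Cx_1^2}{mW(x_1)}.\tag{21}$$

For $x_0\le x\le x_1$, the half-sample sum of $X_i(X_i-1)\mathbf 1\{X_i\le x\}$ has mean of order $mW(x)$. Its variance is at most $x^2$ times its mean. Apply Chebyshev's inequality at the points $2^{-l}x_1$, and sum using (16). After enlarging $x_0$, we get $Q(x)\ge cmW(x)$ on $[x_0,x_1]$, with the probability stated in (21).

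Use the coordinate $x=N/z$. By (10), one iteration of $F$ increases $x$ by at least $cW(x)$ on $[x_0,x_1]$, and by at least a constant on $[1,x_0]$. Crossing $[x,2x]$ thus takes at most $1+Cx/W(x)$ steps. Summing over dyadic scales with (16) proves (21).

**Part (a).** By Theorem 1(a) we may assume $N/m\to\nu$, and use the notation of Section 5. By (16),
$$\nu-\psi(e^{-1/x})\le\sum_jjw_j(1-e^{-j/x})=O(W(x)/x).$$
If $B\ge\varepsilon a_m$ along a subsequence, this gives $\nu m-N=O(a_m)$, contrary to $\lambda_n\to-\infty$. So $B=o(a_m)$. By (15) and (16),
$$\Lambda\asymp mW(B)/B^2\ge ca_m/B\to\infty .$$

Lemma 11 applies, and whp $b\asymp\sqrt\Lambda\,B/W(B)$. By (21) with $x_1=B$, we have $\tau(N/B)=O(b/\sqrt\Lambda)$ whp. Then (11) gives (G) in probability, and Lemma 8(i) concludes.

**Part (b).** Take $t=1$ and $v=a_m$. The variable $(S_m-\nu m)/a_m$ converges in law, to a standard normal variable if $\beta=2$ and to the stated stable law otherwise. Both have everywhere positive densities. The proof of (17) applies with $a_m$ in place of $B$, so domination holds. Also $N=o(a_m^2)$, because $W$ is unbounded.

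Let $\beta=2$. For each $\varepsilon>0$ we have $m\mathbb P(X>\varepsilon a_m)\to0$. The half-sample sum of $X_i^2\mathbf 1\{X_i\le\varepsilon a_m\}$ has mean asymptotic to $a_m^2/2$ and variance $O(\varepsilon^2a_m^4)$. Hence $\sigma/a_m\to1$ and $d_1/\sigma\to0$ in probability.

Let $\beta<2$. Liggett's conditioned invariance principle [18] (see also [16]) states that
$$\Bigl(a_m^{-1}\sum_{i\le ms}(D_i-\nu)\Bigr)_{0\le s\le1}$$
converges in the Skorokhod topology to the stable bridge from $0$ to $\lambda$. So $(d_i/a_m)_i\Rightarrow(\xi_i)_i$. By domination,
$$\limsup_n\ a_m^{-2}\,\mathbb E\sum_iD_i^2\mathbf 1\{D_i\le\varepsilon a_m\}\le C\varepsilon^{2-\beta}.$$
Hence $\sigma/a_m\Rightarrow\Sigma$, jointly with the ranked degrees.

In both cases, apply (21) with $x_1=\varepsilon a_m$. For large $n$, with probability at least $1-C\varepsilon^\beta$,
$$\tau(\varepsilon^{-1}N/a_m)\le C\varepsilon^{\beta-1}N/a_m,$$
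where $C$ does not depend on $\varepsilon$. Since $\sigma/a_m$ and $a_m/\sigma$ are tight, (G) holds in probability. Lemma 8(i) concludes.

**Part (c).** If $m$ is bounded, then $b=O(1)$ and Lemma 8(ii) applies. So let $m\to\infty$, take $t=1$, and put $x=N-\lfloor\nu m\rfloor$. Since $x/a_m\to\infty$ and $(w_j)$ is regularly varying, the local large deviation theorem [3, Theorem 2.4] gives
$$\mathbb P(S_m=N)\sim mw_x .$$

Let $E_i$ be the event that
$$S_m=N,\qquad\Bigl|\sum_{j\ne i}X_j-\nu m\Bigr|\le\sqrt{xa_m},\qquad\sum_{j\ne i}X_j^2\le xa_m .$$
The last two conditions hold whp. On $E_i$ we have $X_i=x+o(x)$, so $\mathbb P(E_i)\sim w_x$, and the $E_i$ are disjoint for large $n$. Hence, given $S_m=N$, one of them occurs whp.

It follows that $d_1/\sigma\to1$ in probability. By (7) with $l=1$, and (8), we get $\tau(yb)\ge b/3$ whp for each $y$. Lemma 8(ii) gives degeneracy. ∎
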